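\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathrm{P}}
\def\Z{\mathbb{Z}}
\def\Zt{\widetilde{\mathbb{Z}}}
\def\F{\mathbb{F}_2}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Gr{\mathrm{Gr}}
\def\TC{\mathrm{TC}}

\title{The integral cohomology groups of two-point configuration spaces
of real projective spaces, from one Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonz\'alez and Landweber determined the integral cohomology groups of the
spaces of ordered and of unordered pairs of distinct points in $\P^m$. We give
a short proof of their result. Up to homotopy, the two spaces are circle
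bundles over a Grassmannian of $2$-planes, and their twisted Euler classes are
$2$ and $4$ times that of the tautological bundle. These classes annihilate
the torsion in the cohomology of the base, and one Gysin sequence then gives
the groups of both spaces for every $m$. The comparison with the cohomology of
$\Z_2\times\Z_2$ and of the dihedral group of order~$8$, and the application
to symmetric topological complexity, follow in a few lines each.
\end{abstract}

\section{Introduction and description of main results}

Cohomology has untwisted integer coefficients when no others are displayed,
and $TH^i$ is the torsion subgroup of $H^i$. We write $\Z_k$ for the cyclic
group of order $k$ and, following~\cite{GL}, we put
$\langle r\rangle=(\Z_2)^r$ and $\{r\}=\langle r\rangle\oplus\Z_4$. The
\emph{rank} of a finitely generated abelian group is that of its free part;
the \emph{$2$-rank} of a finite abelian group $T$ is $\dim(T\otimes\F)$.

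\medskip
Let $F(\P^m,2)$ be the space of ordered pairs of distinct points in the real
projective space $\P^m$, and let $B(\P^m,2)$ be the space of unordered pairs.
Our purpose is to give a simple proof of the following two theorems of
Gonz\'alez and Landweber~\cite[Theorems~1.1 and~1.2]{GL}.

\begin{theorem}\label{ordered}
If $n\geq1$, then
$$
H^i(F(\P^{2n},2))\cong\begin{cases}
\Z, & i\in\{0,4n-1\};\\
\langle\frac i2+1\rangle, & 0<i\leq2n,\ i\text{ even};\\
\langle\frac{i-1}2\rangle, & 0<i\leq2n,\ i\text{ odd};\\
\langle2n+1-\frac i2\rangle, & 2n<i<4n-1,\ i\text{ even};\\
\langle2n-\frac{i+1}2\rangle, & 2n<i<4n-1,\ i\text{ odd}.
\end{cases}
$$
If $n\geq0$, then
$$
H^i(F(\P^{2n+1},2))\cong\begin{cases}
\Z, & i=0;\\
\langle\frac i2+1\rangle, & 0<i\leq2n,\ i\text{ even};\\
\langle\frac{i-1}2\rangle, & 0<i\leq2n,\ i\text{ odd};\\
\Z\oplus\langle n\rangle, & i=2n+1;\\
\langle2n+1-\frac i2\rangle, & 2n+1<i\leq4n+1,\ i\text{ even};\\
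\langle2n+1-\frac{i-1}2\rangle, & 2n+1<i\leq4n+1,\ i\text{ odd}.
\end{cases}
$$
The groups not listed are zero.
\end{theorem}

\begin{theorem}\label{unordered}
Write $i=4a+b$ with $0\leq b\leq3$. If $n\geq1$, then
$$
H^i(B(\P^{2n},2))\cong\begin{cases}
\Z, & i\in\{0,4n-1\};\\
\{2a\}, & 0<i\leq2n,\ b=0;\\
\langle2a\rangle, & 0<i\leq2n,\ b=1;\\
\langle2a+2\rangle, & 0<i\leq2n,\ b=2;\\
\langle2a+1\rangle, & 0<i\leq2n,\ b=3;\\
\{2n-2a\}, & 2n<i<4n-1,\ b=0;\\
\langle2n-2a-1\rangle, & 2n<i<4n-1,\ b=1;\\
\langle2n-2a\rangle, & 2n<i<4n-1,\ b=2;\\
\langle2n-2a-2\rangle, & 2n<i<4n-1,\ b=3.
\end{cases}
$$
If $n\geq0$, then
$$
H^i(B(\P^{2n+1},2))\cong\begin{cases}
\Z, & i=0;\\
\{2a\}, & 0<i\leq2n,\ b=0;\\
\langle2a\rangle, & 0<i\leq2n,\ b=1;\\
\langle2a+2\rangle, & 0<i\leq2n,\ b=2;\\
\langle2a+1\rangle, & 0<i\leq2n,\ b=3;\\
\Z\oplus\langle n\rangle, & i=2n+1;\\
\{2n-2a\}, & 2n+1<i\leq4n+1,\ b=0;\\
\langle2n+1-2a\rangle, & 2n+1<i\leq4n+1,\ b=1;\\
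\langle2n-2a\rangle, & 2n+1<i\leq4n+1,\ b\in\{2,3\}.
\end{cases}
$$
The groups not listed are zero.
\end{theorem}

The homology groups follow by universal coefficients. Note that the second
theorem differs from the first in only one way: in each dimension $i$ with
$4\mid i$ and $0<i<2m$, one summand $\Z_2$ has become $\Z_4$. In our proof
this summand is generated by a power of an Euler class, and its order is the
degree of a covering of circles.

\begin{notation}\label{quotients}
Let $V_{m+1,2}$, $m\geq1$, be the Stiefel manifold of orthonormal $2$-frames
in $\R^{m+1}$, with its free right action of $\mathrm{O}(2)$. Identify $\R^2$
with $\C$. For even $k\geq2$, let $D_{2k}\subset\mathrm{O}(2)$ be the dihedral
group generated by complex conjugation and the rotation through $2\pi/k$. Put
$$
E_m=E_{m,k}=V_{m+1,2}/D_{2k},
$$
and let $p\colon E_m\to BD_{2k}$ classify the covering $V_{m+1,2}\to E_m$.
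The group $D_4=\Z_2\times\Z_2$ changes the signs of the two vectors in a
frame, and $D_8$ may also interchange them. There are homotopy equivalences
$E_{m,2}\simeq F(\P^m,2)$ and $E_{m,4}\simeq B(\P^m,2)$
(Lemma~\ref{retract}).
\end{notation}

The remaining main results of~\cite{GL} concern $p^*$. They are contained in
the next statement.

\begin{theorem}\label{classifying}
Let $k\in\{2,4\}$. The map $p^*\colon H^i(BD_{2k})\to H^i(E_m)$
\begin{enumerate}
\item has image $TH^i(E_m)$ if $i>0$;
\item is injective if $i\leq m$;
\item sends elements of order $4$ to elements of order $4$ if $i<2m$;
\item has a nonzero kernel if $m<i<2m$, namely $\langle i-m\rangle$ for even
$m$ and $\langle i-m+(-1)^i\rangle$ for odd $m$.
\end{enumerate}
\end{theorem}

Thus, for even $m$, $p^*$ is bijective for $i\leq m$, onto with nonzero kernel
for $m<i<2m-1$, and zero for $i\geq2m-1$. For odd $m$, it is bijective for
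$i<m$, injective onto the torsion for $i=m$, onto with nonzero kernel for
$m<i\leq2m-1$, and zero for $i\geq2m$. This
is~\cite[Theorems~1.9 and~1.10]{GL}, and item~3
gives~\cite[Proposition~1.11]{GL}. No exception is needed for $D_8$ and
$m\equiv3\bmod4$, a case left open in~\cite{GL} and settled in~\cite{DGL}.

\medskip
We know of two earlier proofs of Theorems~\ref{ordered} and~\ref{unordered};
some groups near the top dimension had been found before by
Bausum~\cite{bausum}. The proof in~\cite{GL} studies the Cartan--Leray
spectral sequence of $V_{m+1,2}\to E_m$, taking as input Handel's calculation
of the twisted and untwisted cohomology of $D_8$~\cite{handel93}. It treats
$m$ even, $m\equiv1\bmod4$ and $m\equiv3\bmod4$ separately, and the last case
also needs the torsion linking form and a Bockstein calculation.
Dom\'{\i}nguez, Gonz\'alez and Landweber~\cite{DGL} work instead with the
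Bockstein spectral sequence, starting from presentations of the mod~$2$
cohomology rings. They go on to give presentations of the integral rings,
which we do not attempt.

Our proof of the three theorems above uses no spectral sequence, no
presentation of a cohomology ring of $E_m$, and no previous knowledge of the
cohomology of $D_8$. Its ingredients have a history. The model $E_m$ is
Handel's~\cite{handel68}, and its fibration over the Grassmannian underlies
the mod~$2$ calculations of Handel and Feder~\cite{feder,handel68}.
Lannes~\cite[Appendix~B]{lannes} applies the mod~$2$ Gysin sequence to the
universal version of the bundle in Lemma~\ref{circle}. That the torsion of a
real Grassmannian has order $2$ is due to Ehresmann~\cite{ehresmann};
see~\cite{HMW} for twisted coefficients. We reprove the case needed here by a
transfer argument, like the one Fred Cohen applied to
$F(\P^m,2)\to B(\P^m,2)$ (see~\cite[Section~1]{GL}). Recovering $2$-ranks from
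mod~$2$ Betti numbers is a standard device, used in~\cite{GL} and, for
Grassmannians, in~\cite{he}. What we add is the observation that the
\emph{integral} Gysin sequence over the Grassmannian can be solved outright:
the Euler class kills all torsion, and the Bockstein splits every extension.

\section{Preliminary cohomology facts}\label{prelim}

We use the Gysin sequence in the following standard form~\cite{thom}. Let
$\xi$ be a Euclidean $2$-plane bundle over a finite complex $X$, with
orientation system $\Zt$, disc bundle $\mathbb{D}(\xi)$, and circle bundle
$q\colon\mathbb{S}(\xi)\to X$. The Thom class is the unique element of
$H^2(\mathbb{D}(\xi),\mathbb{S}(\xi);\Zt)$ that restricts to the canonical
generator on each fiber. Its restriction to the zero section is the Euler
class $e(\xi)\in H^2(X;\Zt)$, which reduces to $w_2(\xi)$ modulo~$2$. The Thom
isomorphism turns the exact sequence of $(\mathbb{D}(\xi),\mathbb{S}(\xi))$
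into
\begin{equation}\label{gysin}
H^{i-2}(X;\Zt)\xrightarrow{e(\xi)}H^i(X)\xrightarrow{q^*}
H^i(\mathbb{S}(\xi))\xrightarrow{q_!}H^{i-1}(X;\Zt)
\xrightarrow{e(\xi)}H^{i+1}(X),
\end{equation}
and likewise with $\F$ coefficients. These sequences are natural under
pullback and under reduction modulo~$2$. For $L=\Z$ or $\Zt$, let
$\beta\colon H^{i-1}(-;\F)\to H^i(-;L)$ be the Bockstein of
$0\to L\xrightarrow{2}L\to\F\to0$. Its image consists exactly of the elements
killed by $2$. Being a connecting map followed by an inverse Thom isomorphism,
$q_!$ commutes with $\beta$; signs do not matter since $2\beta=0$.

\medskip
Let $\Gr=\Gr_m=V_{m+1,2}/\mathrm{O}(2)$ be the Grassmannian of $2$-planes in
$\R^{m+1}$, a closed connected manifold of dimension $2m-2$, and let $\gamma$
be its tautological bundle. From now on $\Zt$ is the orientation system of
$\gamma$, and $e=e(\gamma)$. Since $\Zt\otimes\Zt=\Z$, the even powers of $e$
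are untwisted and the odd powers are twisted.

\begin{lemma}\label{integral}
\begin{enumerate}
\item[\rm(a)] Multiplication by $2$ kills $TH^*(\Gr)$ and $TH^*(\Gr;\Zt)$.
\item[\rm(b)] $H^*(\Gr)$ is the direct sum of $TH^*(\Gr)$ and of infinite
cyclic groups generated by the $e^j$ with $j$ even and $0\leq j<m$.
\item[\rm(c)] $H^*(\Gr;\Zt)\otimes\mathbb{Q}$ has a basis formed by the $e^j$
with $j$ odd and $0<j<m$, together with one more class of dimension $m-1$ if
$m$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(v_1,v_2)\mapsto[v_1+\sqrt{-1}\,v_2]$ identifies the space of
oriented $2$-planes with the smooth quadric $Q_n\subset\C\P^{n+1}$, where
$n=m-1$. We recall its cohomology. Here $Q_0$ consists of two points, and we
put $Q_{-1}=\emptyset$. For $n\geq1$, choose coordinates in which $Q_n$ is
$xy=z_1^2+\cdots+z_n^2$. The part $x\neq0$ is $\C^n$. The part $x=0$ is a
projective cone, the union of a point and a complex line bundle over
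$Q_{n-2}$. By induction, $Q_n$ is filtered by closed subsets whose successive
differences are $\C^0,\C^1,\ldots,\C^n$, with $\C^{n/2}$ occurring twice if
$n$ is even. All these have even real dimension. So the exact sequences of
compactly supported cohomology show that $H^*(Q_{m-1})$ is free abelian, with
one generator in each dimension $0,2,\ldots,2m-2$, and one more in dimension
$m-1$ if $m$ is odd.

The double cover $\pi\colon Q_{m-1}\to\Gr$ trivializes $\Zt$. Hence $\pi^*$
kills every torsion class, twisted or not. As $\pi^*$ followed by the transfer
is multiplication by $2$, this proves~(a).

Restricting the first $m-1$ coordinate functions of $\R^{m+1}$ to a variable
plane gives a section of $(\gamma^*)^{\oplus(m-1)}\cong\gamma^{\oplus(m-1)}$.
It vanishes only at the plane $W$ spanned by the last two basis vectors. The
zero is transverse: in the chart $\mathrm{Hom}(W,W^\perp)$ the section is the
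identity map. The tangent bundle $\mathrm{Hom}(\gamma,\gamma^\perp)$ has first
Stiefel--Whitney class $(m-1)w_1(\gamma)$, so the orientation system of $\Gr$
is $\Zt^{\otimes(m-1)}$, and the Euler number of $\gamma^{\oplus(m-1)}$ is
\begin{equation}\label{top}
e^{m-1}[\Gr]=\pm1.
\end{equation}
For $0\leq j<m$, the homomorphism $x\mapsto(x\,e^{m-1-j})[\Gr]$ therefore
sends $e^j$ to $\pm1$. So $e^j$ generates an infinite cyclic direct summand.

Finally, the decomposition of $\pi_*\mathbb{Q}$ into eigenspaces gives
$$
H^*(Q_{m-1};\mathbb{Q})\cong\bigl(H^*(\Gr)\oplus H^*(\Gr;\Zt)\bigr)
\otimes\mathbb{Q}.
$$
The powers of $e$ account for all of this, apart from one class of dimension
$m-1$ when $m$ is odd. Both summands lie in even dimensions, so each has total
rank $\chi(\Gr)$, which for odd $m$ is $(m+1)/2$. The even powers of $e$
already supply that many untwisted classes, so the extra class is twisted.
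This proves (b) and~(c).
\end{proof}

\begin{lemma}\label{modtwo}
The mod~$2$ Poincar\'e polynomial of $\Gr_m$ is
$\sum_{0\leq b\leq a<m}t^{a+b}$. For $M\geq m$, the restriction
$H^*(\Gr_M;\F)\to H^*(\Gr_m;\F)$ is onto.
\end{lemma}

\begin{proof}
By~\cite[\S\S6--7]{MS}, $\Gr_\infty$ has one Schubert cell of dimension $a+b$
for each pair $0\leq b\leq a$, the cells with $a<m$ form the subcomplex
$\Gr_m$, and $H^*(\Gr_\infty;\F)=\F[w_1,w_2]$. In each dimension there are as
many cells as monomials $w_1^{a-b}w_2^b$. Hence all mod~$2$ cellular
coboundaries vanish, and both claims follow.
\end{proof}

\section{Some quotients of $V_{m+1,2}$ as circle bundles}\label{bundles}

The first lemma is~\cite[Proposition~2.6]{handel68}; we include a proof.

\begin{lemma}\label{retract}
$F(\P^m,2)$ deformation retracts onto $E_{m,2}$, and $B(\P^m,2)$ onto
$E_{m,4}$.
\end{lemma}

\begin{proof}
The two configuration spaces are the quotients by $D_4$ and $D_8$ of the space
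$Y$ of linearly independent pairs $(x_1,x_2)$ of unit vectors. The map
$$
V_{m+1,2}\times(-\tfrac\pi4,\tfrac\pi4)\to Y,\quad
(v_1,v_2,\theta)\mapsto
(v_1\cos\theta+v_2\sin\theta,\ v_1\sin\theta+v_2\cos\theta)
$$
is a homeomorphism, with inverse determined by $\sin2\theta=x_1\cdot x_2$ and
$v_1\pm v_2=(x_1\pm x_2)/(\cos\theta\pm\sin\theta)$. Interchanging the $x_i$
interchanges the $v_i$ and fixes $\theta$. Negating one $x_i$ negates $v_i$
and $\theta$. So shrinking $\theta$ linearly to $0$ is $D_8$-equivariant.
\end{proof}

\begin{lemma}\label{circle}
The projection $q\colon E_{m,k}\to\Gr_m$ is the circle bundle of a $2$-plane
bundle $\gamma_k$ with orientation system $\Zt$ and Euler class $ke$.
\end{lemma}

\begin{proof}
Let $\C_k$ be the real representation of $\mathrm{O}(2)$ on $\C$ in which the
rotation through $\theta$ acts as the rotation through $k\theta$, and
conjugation acts as itself. Put $\gamma_k=V_{m+1,2}\times_{\mathrm{O}(2)}\C_k$,
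so that $\gamma_1=\gamma$. The action on the unit circle of $\C_k$ is
transitive, and the stabilizer of $1$ is $D_{2k}$. Hence
$\mathbb{S}(\gamma_k)=E_{m,k}$. The representations $\C_k$ and $\C_1$ have the
same determinant, so $\gamma_k$ has orientation system $\Zt$. The equivariant
map $\C_1\to\C_k$, $z\mapsto z^k$, induces a map
$(\mathbb{D}(\gamma),\mathbb{S}(\gamma))\to
(\mathbb{D}(\gamma_k),\mathbb{S}(\gamma_k))$ of degree $k$ on each fiber. It
therefore pulls the Thom class back to $k$ times the Thom class. Since it is
the identity on zero sections, $e(\gamma_k)=ke$.
\end{proof}

As $k$ is even, $w_2(\gamma_k)=0$. So the mod~$2$ Gysin sequence breaks into
short exact sequences
\begin{equation}\label{shortmodtwo}
0\to H^i(\Gr_m;\F)\xrightarrow{q^*}H^i(E_m;\F)\xrightarrow{q_!}
H^{i-1}(\Gr_m;\F)\to0.
\end{equation}
By Lemma~\ref{modtwo}, the mod~$2$ Poincar\'e polynomial of $E_m$ is
$$
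(1+t)\sum_{0\leq b\leq a<m}t^{a+b}=(1+t+\cdots+t^{m-1})(1+t+\cdots+t^m),
$$
because the pairs $(a,b)$ and $(b,a+1)$ together cover
$\{0,\ldots,m-1\}\times\{0,\ldots,m\}$ exactly once. Thus
\begin{equation}\label{betti}
\dim H^i(E_m;\F)=\min(i+1,\,2m-i)\qquad\text{for }0\leq i<2m.
\end{equation}

\section{The Gysin sequence and Theorems~\ref{ordered}
and~\ref{unordered}}\label{main}

Put $d=2m-1$ if $m$ is even, and $d=m$ if $m$ is odd. Define $r_i=r_i(m)$ by
Table~\ref{ranks} for $0<i<2m$, and put $r_i=0$ otherwise.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & $i$ even & $i$ odd\\
\hline
$0<i\leq m$ & $i/2+1$ & $(i-1)/2$\\
\hline
$m<i<2m$, $m$ even & $m+1-i/2$ & $m-(i+1)/2$\\
\hline
$m<i<2m$, $m$ odd & $m-i/2$ & $m-(i-1)/2$\\
\hline
\end{tabular}
\caption{The numbers $r_i(m)$}\label{ranks}
\end{table}

\begin{theorem}\label{uniform}
Let $m\geq1$ and let $k\geq2$ be even. The group $H^i(E_{m,k})$ has rank $1$
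for $i\in\{0,d\}$ and is finite otherwise. Moreover,
$$
TH^i(E_{m,k})\cong\begin{cases}
\Z_k\oplus\langle r_i-1\rangle, & 4\mid i\text{ and }0<i<2m;\\
\langle r_i\rangle, & \text{otherwise},
\end{cases}
$$
where the summand $\Z_k$ is generated by $q^*(e^{i/2})$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{ordered} and~\ref{unordered} from
Theorem~\ref{uniform}]
By Lemma~\ref{retract}, the first is the case $k=2$ and the second is the case
$k=4$, with $i=4a+b$ substituted in Table~\ref{ranks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
The space $E_m$ is a connected manifold of dimension $2m-1$, which settles
$i=0$ and $i\geq2m$. Let $i>0$, and consider~(\ref{gysin}) for
$\xi=\gamma_k$.

\medskip\noindent{\bf The Euler class.}
The image of $ke\colon H^{i-2}(\Gr;\Zt)\to H^i(\Gr)$ lies in $kH^i(\Gr)$. By
Lemma~\ref{integral}(a) and~(b), the latter group is zero unless $4\mid i$ and
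$i<2m$. In that case it is generated by $ke^{i/2}=ke\cdot e^{i/2-1}$. So the
image is exactly $kH^i(\Gr)$, and we have a short exact sequence
\begin{equation}\label{short}
0\to H^i(\Gr)/kH^i(\Gr)\xrightarrow{q^*}H^i(E_m)\xrightarrow{q_!}K\to0,
\end{equation}
where $K$ is the kernel of $ke\colon H^{i-1}(\Gr;\Zt)\to H^{i+1}(\Gr)$. The
left term is the elementary abelian $2$-group $TH^i(\Gr)$, plus a summand
$\Z_k$ generated by $e^{i/2}$ if $4\mid i$ and $i<2m$.

By Lemma~\ref{integral}(a), the torsion subgroup of $K$ is killed by $2$. The
map defining $K$ is rationally onto, as just shown. Hence the rank of $K$ is
the rank of $H^{i-1}(\Gr;\Zt)$ minus that of $H^{i+1}(\Gr)$. Matching each odd
power $e^j$ with $e^{j+1}$ in Lemma~\ref{integral} leaves exactly one twisted
class unmatched: $e^{m-1}$ if $m$ is even, and the extra class if $m$ is odd.
In both cases it has dimension $d-1$. So $K$ has rank $1$ for $i=d$, and rank
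$0$ otherwise.

\medskip\noindent{\bf The extension.}
The group $K$ is a direct sum of copies of $\Z_2$ and $\Z$. To
split~(\ref{short}) it is therefore enough to lift each $y\in K$ of order $2$
to an element of order $2$. Write $y=\beta\bar y$. By~(\ref{shortmodtwo}),
$\bar y=q_!\bar x$ for some $\bar x\in H^{i-1}(E_m;\F)$. Then
$q_!(\beta\bar x)=\beta\bar y=y$, and $\beta\bar x$ is the required lift.

This proves the theorem, except that $r_i$ is so far replaced by the unknown
$2$-rank $s_i$ of $TH^i(E_m)$.

\medskip\noindent{\bf The count.}
Let $f_i$ be the rank of $H^i(E_m)$. Universal coefficients and~(\ref{betti})
give
$$
f_i+s_i+s_{i+1}=\min(i+1,\,2m-i)\qquad\text{for }0\leq i<2m.
$$
For $i=0$ this says $s_1=0$, and for $0<i<m$ it says $s_i+s_{i+1}=i+1$. Upward
induction yields the first row of Table~\ref{ranks}. For $m>1$, since
$s_{2m}=0$, the equation for $i=2m-1$ says that $s_{2m-1}$ is $0$ for even $m$
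and $1$ for odd $m$. For $m<i<2m-1$ it says $s_i+s_{i+1}=2m-i$. Downward
induction yields the other two rows. Thus $s_i=r_i$.
\end{proof}

\section{The classifying map and Theorem~\ref{classifying}}\label{pstar}

\begin{proof}[Proof of Theorem~\ref{classifying}]
The case $i=0$ is clear. Fix $i>0$ and choose $M\geq\max(m,i+2)$. Since
$V_{M+1,2}$ is $(M-2)$-connected, $H^i(BD_{2k})\cong H^i(E_M)$, and $p^*$
becomes the restriction $H^i(E_M)\to H^i(E_m)$. By Theorem~\ref{uniform} the
source is finite, so the image lies in $TH^i(E_m)$.

Restriction from $E_M$ to $E_m$ is onto in mod~$2$ cohomology, by
Lemma~\ref{modtwo} and the naturality of~(\ref{shortmodtwo}). Every element of
order $2$ in $H^i(E_m)$ is a Bockstein, and is therefore in the image of
$p^*$. So is $q^*(e^{i/2})$ when $4\mid i$. These elements generate
$TH^i(E_m)$, which proves item~1.

Now let $i<2m$. If $x\in H^i(E_M)$ has order $4$, then $k=4$, $4\mid i$, and
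$2x=2q^*(e^{i/2})$. This class restricts nontrivially to $E_m$ by
Theorem~\ref{uniform}, which proves item~3. In particular, the kernel of $p^*$
is an elementary abelian $2$-group. The summand $\Z_k$ occurs in both
$H^i(E_M)$ and $TH^i(E_m)$ or in neither, so by item~1 the kernel has order
$2^{r_i(M)-r_i(m)}$. According to Table~\ref{ranks}, the exponent is $0$ for
$i\leq m$. For $i>m$ it is $i-m$ if $m$ is even and $i-m+(-1)^i$ if $m$ is
odd, and both numbers are positive. This proves items~2 and~4.
\end{proof}

\begin{remark}
The isomorphism $H^i(BD_{2k})\cong H^i(E_M)$ shows that Theorem~\ref{uniform}
computes the integral cohomology groups of $D_{2k}$ for every even $k$. Here
these well-known groups are a consequence of the calculation, whereas
in~\cite{GL} they are its starting point.
\end{remark}

\section{The symmetric topological complexity of $\P^5$ and $\P^6$}

Let $\TC^S$ be the reduced symmetric topological complexity.
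By~\cite{symmotion}, $\TC^S(\P^m)$ is the least $n$ such that the map
$B(\P^m,2)\to\P^\infty$ classifying the double cover $F(\P^m,2)\to B(\P^m,2)$
can be deformed into $\P^{n-1}$. Hence $\TC^S(\P^5)\leq\TC^S(\P^6)$. The bound
$\TC^S(\P^6)\leq9$ is derived in~\cite[Section~8]{GL}
from~\cite[Corollary~11]{rees}. Given these facts, the equalities
$$
\TC^S(\P^5)=\TC^S(\P^6)=9
$$
of~\cite[Theorem~1.4]{GL} follow from the next result, which rules out a
deformation into $\P^7$ for $m=5$. It is proved in~\cite{GL} with a further
spectral sequence, and in~\cite{DGL} from the integral ring. The Gysin
sequence gives it directly.

\begin{proposition}
Let $z\in H^2(B(\P^5,2))$ be the pullback of the generator of
$H^2(\P^\infty)$. Then $z^4\neq0$.
\end{proposition}

\begin{proof}
Write $w_i=w_i(\gamma)$, and let $u\in H^1(E_{5,4};\F)$ be the class of the
double cover $E_{5,2}\to E_{5,4}$. The rotation through $\pi/2$ acts on $\C_2$
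as $-1$, so this cover is the map from the circle bundle of $\gamma_2$ to its
projective bundle. The projective bundle relation and Lemma~\ref{circle} give
$u^2=u\,q^*w_1(\gamma_2)+q^*w_2(\gamma_2)=u\,q^*w_1$. Also $q_!u=1$, because
$u$ is nonzero on each fiber. Therefore $q_!(u^7)=w_1^6$.

By naturality from $\P^\infty$, $z^4=\beta(u^7)$. Suppose this is zero. Then
$u^7$ is the reduction of an integral class $x$, and
$y=q_!x\in H^6(\Gr_5;\Zt)$ reduces to $w_1^6$. By~(\ref{gysin}), $4ey=0$ in
$H^8(\Gr_5)$. This group is $\Z$, since $\Gr_5$ is an orientable
$8$-manifold. So $ey=0$, and hence $w_1^6w_2=0$.

On the other hand, the triviality of $\gamma\oplus\gamma^\perp$ gives
$w_4(\gamma^\perp)=w_1^4+w_1^2w_2+w_2^2$ and $w_2\,w_4(\gamma^\perp)=0$.
Multiplying the last equation by $w_1^2+w_2$ gives $w_1^6w_2=w_2^4$, which is
nonzero by~(\ref{top}). This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

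\bibitem{bausum}
D.~R.~Bausum,
``Embeddings and immersions of manifolds in Euclidean space'',
{\em Trans. Amer. Math. Soc.} {\bf 213} (1975) 263--303.

\bibitem{DGL}
C.~Dom\'{\i}nguez, J.~Gonz\'alez, and P.~Landweber,
``The integral cohomology of configuration spaces of pairs of points in real
projective spaces'', {\em Forum Math.} {\bf 25} (2013); arXiv:1106.4593.

\bibitem{ehresmann}
C.~Ehresmann,
``Sur la topologie de certaines vari\'et\'es alg\'ebriques r\'eelles'',
{\em J. Math. Pures Appl.} {\bf 16} (1937) 69--100.

\bibitem{feder}
S.~Feder,
``The reduced symmetric product of projective spaces and the generalized
Whitney theorem'', {\em Illinois J. Math.} {\bf 16} (1972) 323--329.

\bibitem{symmotion}
J.~Gonz\'alez and P.~Landweber,
``Symmetric topological complexity of projective and lens spaces'',
{\em Algebr. Geom. Topol.} {\bf 9} (2009) 473--494.

\bibitem{GL}
J.~Gonz\'alez and P.~Landweber,
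``The integral cohomology groups of configuration spaces of pairs of points in
real projective spaces'', arXiv:1004.0746. Numbering refers to the revised
version whose Section~8 treats $\P^5$ and $\P^6$.

\bibitem{handel68}
D.~Handel,
``An embedding theorem for real projective spaces'',
{\em Topology} {\bf 7} (1968) 125--130.

\bibitem{handel93}
D.~Handel,
``On products in the cohomology of the dihedral groups'',
{\em T\^ohoku Math. J. (2)} {\bf 45} (1993) 13--42.

\bibitem{he}
C.~He,
``Torsions of integral homology and cohomology of real Grassmannians'',
arXiv:1709.05623.

\bibitem{HMW}
T.~Hudson, \'A.~K.~Matszangosz, and M.~Wendt,
``Chow--Witt rings and topology of flag varieties'', arXiv:2302.11003.

\bibitem{lannes}
J.~Lannes,
``Sur l'application de Quillen pour la cohomologie modulo 2 de certains
groupes finis'', arXiv:2501.03953.

\bibitem{MS}
J.~W.~Milnor and J.~D.~Stasheff,
{\it Characteristic Classes.}
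Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem{rees}
E.~Rees,
``Embedding odd torsion manifolds'',
{\em Bull. London Math. Soc.} {\bf 3} (1971) 356--362.

\bibitem{thom}
R.~Thom,
``Espaces fibr\'es en sph\`eres et carr\'es de Steenrod'',
{\em Ann. Sci. \'Ecole Norm. Sup. (3)} {\bf 69} (1952) 109--182.

\end{thebibliography}

\end{document}
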